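# A short proof of the lower bound for the Mahler measure of the Rudin–Shapiro polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdélyi proved that the Mahler measure of the Rudin–Shapiro polynomials of degree $N-1$ is at least $c\sqrt N$, with $c=e^{-227}$. We derive this from one pointwise inequality and Jensen's formula. The proof takes a few lines and gives $c=1/\sqrt2$, the largest constant valid for all $N=2^n$. The same inequality gives a lower bound of order $\sqrt N$ on every subarc of the unit circle of length at least $8\pi/N$, which answers a question of Erdélyi.

## 1. Introduction

Write $D$ for the open unit disk and $\partial D$ for the unit circle. For a polynomial $f\not\equiv0$ and real numbers $\alpha<\beta$, the Mahler measure of $f$ on $[\alpha,\beta]$ is
$$M_0(f,[\alpha,\beta]):=\exp\left(\frac1{\beta-\alpha}\int_\alpha^\beta\log|f(e^{it})|\,dt\right).$$
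We abbreviate $M_0(f):=M_0(f,[0,2\pi])$. Jensen's formula gives
$$M_0(f)\ge |f(0)|. \tag{1.1}$$

A Littlewood polynomial is one whose coefficients are all $\pm1$. If it has $N$ coefficients, its $L_2$ norm on $\partial D$ is $\sqrt N$, so its Mahler measure is at most $\sqrt N$. See [2] and [11] for the problem of making the Mahler measure large, and [1] for the existence of Littlewood polynomials whose modulus has order $\sqrt N$ on all of $\partial D$.

The Rudin–Shapiro polynomials go back to Golay [10], Shapiro [14] and Rudin [13]. They are given by $P_0=Q_0=1$ and
$$P_{n+1}(z)=P_n(z)+z^{2^n}Q_n(z),\qquad Q_{n+1}(z)=P_n(z)-z^{2^n}Q_n(z).$$
Throughout the paper $N:=2^n$, so that $P_n$ and $Q_n$ are Littlewood polynomials of degree $N-1$. Induction and the parallelogram law give
$$|P_n(z)|^2+|Q_n(z)|^2=2N,\qquad z\in\partial D. \tag{1.2}$$
To pass from $P_n$ to $Q_n$ we use the classical symmetry [2, Chapter 4]
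$$|Q_n(z)|=|P_n(-z)|,\qquad z\in\partial D. \tag{1.3}$$

Erdélyi [5] proved that $M_0(P_n)\ge e^{-227}\sqrt N$. He first showed, by a comparison argument for trigonometric polynomials, that $|P_n|$ is large at one of any two consecutive $N$-th roots of unity. He then passed from these points to the integral by a large sieve inequality of Erdélyi and Lubinsky [8]. Using a second sieve inequality [4], he obtained a bound of order $\sqrt N$ on arcs of length at least $(\log N)^{3/2}N^{-1/2}$. He asked whether length $32\pi/N$ suffices, and posed the question again in 2023 [7, Problem 5.4].

Later Rodgers [12] found the limiting distribution of $|P_n|^2/(2N)$, and Erdélyi [6] used it to show that $M_0(P_n)\sim\sqrt{2N/e}$. That paper contains another route to the lower bound. It starts from the same lemma on roots of unity and replaces the sieve by zero counting and quadrature estimates. These are the only earlier proofs we know.

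Our proof uses no sampling points and no information about zeros. We bound $|P_n|$ from below on the whole circle by $\sqrt{N/2}\,|1+H_n|$, where $H_n$ is a polynomial vanishing at the origin, and apply (1.1). The ingredients are old. Expanding $|P_n|^2$ by the recursion is the usual first step in computing moments and autocorrelations of these polynomials. The use of $1+h$, where $h$ is analytic and $|h|\le1$, is a standard device in the theory of bounded analytic functions (see [9, Chapter II]). We have not seen the two combined for this problem.

## 2. Main Theorems

The first theorem is the main result of [5], with the optimal constant.

**Theorem 2.1.** *For every $n\ge0$,*
$$M_0(P_n)=M_0(Q_n)\ge\sqrt{N/2}.$$

Equality holds for $P_1(z)=1+z$. By (1.2), the theorem shows that the Mahler measure of $P_n$ is at least half of its maximum modulus on $\partial D$.

The second theorem is an explicit form of [5, Theorem 2.2]. Put
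$$\widetilde P_n:=\frac{P_n}{\sqrt{2N}},\qquad \widetilde Q_n:=\frac{Q_n}{\sqrt{2N}},\qquad I_k(\widetilde P_n):=\frac1{2\pi}\int_0^{2\pi}|\widetilde P_n(e^{it})|^k\,dt.$$

**Theorem 2.2.** *For every $n\ge0$,*
$$\sum_{k=1}^\infty\frac{I_k(\widetilde P_n)}{k}\le\log 8.$$

The third theorem contains [5, Theorem 2.3] and answers [7, Problem 5.4] affirmatively.

**Theorem 2.3.** *If $8\pi/N\le\beta-\alpha\le2\pi$, then*
$$M_0(P_n,[\alpha,\beta])\ge5^{-\pi}\sqrt{2N},$$
*and the same holds for $Q_n$.*

The scale $1/N$ cannot be improved. For odd $n$ we have $P_n(-1)=0$ (see [3]), so (1.2) and Bernstein's inequality give $M_0(P_n,[\pi,\pi+\ell])\le N\ell\sqrt{2N}$. This is $o(\sqrt N)$ when $\ell=o(1/N)$.

## 3. Lemmas

For $n\ge1$ define
$$H_n(z):=\frac2N\,z^{N/2}\,Q_{n-1}(z)\,P_{n-1}(1/z).$$
Since $P_{n-1}$ has degree $N/2-1$, the function $H_n$ is a polynomial and $H_n(0)=0$.

Theorem 2.1 needs only the following lemma.

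**Lemma 3.1.** *For $n\ge1$ and $z\in\partial D$,*
$$|H_n(z)|\le1\qquad\text{and}\qquad|P_n(z)|\ge\sqrt{N/2}\;|1+H_n(z)|.$$

*Proof of Lemma 3.1.* Let $p:=P_{n-1}(z)$ and $q:=z^{N/2}Q_{n-1}(z)$, so that $P_n(z)=p+q$. The coefficients of $P_{n-1}$ are real, so $H_n(z)=2q\bar p/N$. By (1.2) we have $|p|^2+|q|^2=N$. Hence $|H_n(z)|\le1$, and
$$|P_n(z)|^2=\frac N2\bigl(2+2\operatorname{Re}H_n(z)\bigr)\ge\frac N2\bigl(1+2\operatorname{Re}H_n(z)+|H_n(z)|^2\bigr)=\frac N2\,|1+H_n(z)|^2.\qquad\square$$

For subarcs we need to know that $1+H_n$ stays away from zero up to a distance of order $1/N$ from the circle. As in [5, Lemma 3.1], we go back two steps in the recursion.

**Lemma 3.2.** *For $n\ge2$ and $|z|\le1$,*
$$|H_n(z)|\le\frac12+\frac32\,|z|^{N/4}.$$

*Proof of Lemma 3.2.* Let $m:=N/4$, $P:=P_{n-2}$ and $Q:=Q_{n-2}$. The recursion gives
$$H_n(z)=\frac{z^{2m}}{2m}\bigl(P(z)-z^mQ(z)\bigr)\bigl(P(1/z)+z^{-m}Q(1/z)\bigr)=G(z)+z^mS(z),$$
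where
$$G(z):=\frac{z^m}{2m}P(z)Q(1/z),\qquad S(z):=\frac{z^m}{2m}\bigl(P(z)P(1/z)-Q(z)Q(1/z)-z^mQ(z)P(1/z)\bigr).$$
Both $G$ and $S$ are polynomials, because $P$ and $Q$ have degree $m-1$. On $\partial D$ we have $|P|^2+|Q|^2=2m$, so $|G|\le1/2$ and $|S|\le|H_n|+|G|\le3/2$ there. By the maximum principle these two bounds hold in $D$ as well. $\square$

## 4. Proof of Theorems 2.1, 2.2, and 2.3

*Proof of Theorem 2.1.* The equality follows from (1.3), and the case $n=0$ is trivial. For $n\ge1$, Lemma 3.1 and (1.1) give
$$M_0(P_n)\ge\sqrt{N/2}\;M_0(1+H_n)\ge\sqrt{N/2}\;|1+H_n(0)|=\sqrt{N/2}.\qquad\square$$

*Proof of Theorem 2.2.* On $\partial D$, (1.2) gives $|\widetilde P_n|\le1$ and
$$1-|\widetilde P_n|\ge\tfrac12\bigl(1-|\widetilde P_n|^2\bigr)=\tfrac12|\widetilde Q_n|^2.$$
Theorem 2.1 says that $M_0(\widetilde Q_n)\ge1/2$. By monotone convergence,
$$\sum_{k=1}^\infty\frac{I_k(\widetilde P_n)}k=-\frac1{2\pi}\int_0^{2\pi}\log\bigl(1-|\widetilde P_n(e^{it})|\bigr)\,dt\le\log2-2\log M_0(\widetilde Q_n)\le\log8.\qquad\square$$

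*Proof of Theorem 2.3.* By (1.3) it suffices to treat $P_n$. The hypothesis forces $n\ge2$. We replace (1.1) by its standard version at an arbitrary point of $D$, the Poisson–Jensen inequality. It states that for a polynomial $f\not\equiv0$, $0\le r<1$ and $\theta\in\mathbb R$,
$$\log|f(re^{i\theta})|\le\frac1{2\pi}\int_{\theta-\pi}^{\theta+\pi}K_r(t-\theta)\log|f(e^{it})|\,dt, \tag{4.1}$$
where $K_r(s):=(1-r^2)/(1-2r\cos s+r^2)$ is the Poisson kernel, which is positive and has mean value $1$.

Take
$$\theta:=\frac{\alpha+\beta}2,\qquad\delta:=\frac{\beta-\alpha}2,\qquad r:=e^{-\delta},\qquad U(t):=\log\frac2{|1+H_n(e^{it})|}.$$
By Lemma 3.1,
$$U(t)\ge0\qquad\text{and}\qquad|P_n(e^{it})|\ge\sqrt{2N}\,e^{-U(t)}. \tag{4.2}$$
Since $\delta\ge4\pi/N$, we have $r^{N/4}\le e^{-\pi}<1/15$. Lemma 3.2 therefore gives $|1+H_n(re^{i\theta})|\ge2/5$. Applying (4.1) to $f=(1+H_n)/2$, we obtain
$$\frac1{2\pi}\int_{\theta-\pi}^{\theta+\pi}K_r(t-\theta)\,U(t)\,dt\le\log5. \tag{4.3}$$

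For $|s|\le\delta$,
$$K_r(s)=\frac{\sinh\delta}{\cosh\delta-\cos s}\ge\frac{\sinh\delta}{(\cosh\delta-1)+\delta^2/2}\ge\frac1\delta,$$
because $\cosh\delta-1$ and $\delta^2/2$ are each at most $\frac12\delta\sinh\delta$. As $U\ge0$ and $\delta\le\pi$, we may restrict the integral in (4.3) to $[\alpha,\beta]=[\theta-\delta,\theta+\delta]$. This gives
$$\frac1{\beta-\alpha}\int_\alpha^\beta U(t)\,dt\le\pi\log5,$$
and the theorem follows from (4.2). $\square$

## 5. Some related results

**Complementary pairs.** The proof of Theorem 2.1 uses only one step of the recursion. Let $P$ and $Q$ be any complex polynomials of degree less than $m$ with $|P|^2+|Q|^2=2m$ on $\partial D$, for example a Golay complementary pair of length $m$. The same argument, with $H(z):=z^mQ(z)\overline{P(1/\bar z)}/m$, shows that
$$M_0(P+z^mQ)\ge\sqrt m.$$

**The asymptotic value.** Lemma 3.1 also shortens the deduction of the main result of [6] from Rodgers's theorem. Put $X_n(t):=|\widetilde P_n(e^{it})|^2$, and let $\langle\,\cdot\,\rangle$ denote the mean over $[0,2\pi]$. Rodgers [12, Theorem 1.1] proved that the distribution of $X_n$ tends to the uniform distribution on $[0,1]$. That is, $\langle\varphi(X_n)\rangle\to\int_0^1\varphi(x)\,dx$ for every continuous function $\varphi$ on $[0,1]$.

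**Theorem 5.1** (Erdélyi [6]). *We have $M_0(P_n)/\sqrt N\to\sqrt{2/e}$ as $n\to\infty$.*

*Proof of Theorem 5.1.* We first bound a negative moment, by the classical argument for analytic functions with positive real part. Let $n\ge1$. Lemma 3.1 and the maximum principle give $|H_n|<1$ in $D$. Hence the principal branch $F:=(1+H_n)^{-1/2}$ is analytic in $D$, with $F(0)=1$ and $|\arg F|\le\pi/4$. Thus $|F|\le\sqrt2\operatorname{Re}F$, and the mean of $|F|$ on each circle $|z|=r<1$ is at most $\sqrt2$. By Fatou's lemma the same is true on $\partial D$. Since $X_n(t)\ge|1+H_n(e^{it})|^2/4$ by Lemma 3.1, we get
$$\langle X_n^{-1/4}\rangle\le2.$$

Fix $0<\varepsilon<1$ and let $\varphi(x):=\log\max\{x,\varepsilon\}$. For $x>0$ we have $0\le\varphi(x)-\log x\le4(\varepsilon/x)^{1/4}$. Therefore
$$0\le\langle\varphi(X_n)\rangle-\langle\log X_n\rangle\le8\varepsilon^{1/4}.$$
By Rodgers's theorem, $\langle\varphi(X_n)\rangle\to\varepsilon-1$. Letting $n\to\infty$ and then $\varepsilon\to0$, we conclude that $\langle\log X_n\rangle\to-1$. This says that $M_0(P_n)^2/(2N)\to1/e$. $\square$
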